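# A local–global principle for discrete Brascamp–Lieb inequalities, and sharp exponents for linear patterns in discrete cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the integers, the best constant in a Brascamp–Lieb inequality is 1, and point masses attain it. We determine the best constant for functions without large atoms, for every simple rational datum of arbitrary rank. It is the product of Lieb's Gaussian constant and its $p$-adic analogues over all primes. We also prove a sharp dimension-free version. This gives the two-term asymptotics, as $n\to\infty$, of the optimal exponent for counting any connected linear pattern in subsets of discrete cubes of side $n$. For Gowers norms of every order, it closes the gap left by Beker, Crmarić and Kovač.

## 1. Introduction

Logarithms are natural, and $H$ denotes Shannon entropy.

### 1.1 Previous results

Let $t_{k,n}$ be the least $t$ such that $\|1_A\|_{U^k}^{2^k}\le |A|^t$ for all $d$ and all $A\subseteq\{0,\dots,n-1\}^d$. Building on [KT, DGIM, S], Beker, Crmarić and Kovač [BCK] proved that, for fixed $k\ge2$,
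$$
k+1-\frac{\frac12\log\big((k+1)^{k+1}/4^k\big)+o(1)}{\log n}\le t_{k,n}\le k+1-\frac{c}{\log n},\tag{1.1}
$$
with an absolute constant $c>0$. They suggested that the lower bound might be optimal. Its constant comes from the sharp inequality of Eisner and Tao [ET] on $\mathbb R$.

For $k=2$ this was a conjecture of Shao [S]. Shao and Sun [SS] recently proved it, together with its analogue for the equation $a_1+\dots+a_m=a_{m+1}+\dots+a_{2m}$, using Gabriel's rearrangement inequality for convolutions. Kovač and Rogers [KR] extended (1.1), with the same gap, to $L^p$ variants of the Gowers norms. To my knowledge, (1.1) is the best previous result for $k\ge3$.

Behind these problems is a general question: *when does an inequality on the integers hold with its sharp Euclidean constant, once large atoms are excluded?* For Young's inequality, a non-sharp gain follows from [F, CC]. Sharp results are known for the energies treated in [SS], and for entropies of sums of independent variables [T, W, Liu]. We answer the question for all simple Brascamp–Lieb inequalities. In general the Euclidean constant must be corrected by a factor at each prime.

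### 1.2 The local–global principle

A *datum* consists of surjective linear maps $B_i:\mathbb Q^r\to\mathbb Q^{r_i}$, where $r_i\ge1$, and real weights $c_i>0$, for $1\le i\le m$. For a rational subspace $W$ put
$$\theta(W)=\sum_i c_i\dim B_iW-\dim W.$$
Following [BCCT1], we call the datum *simple* if $\theta(\mathbb Q^r)=0$ and $\theta(W)>0$ for every nonzero proper $W$. We always assume $r\ge2$.

For probability mass functions $f_i$ on $\mathbb Q^{r_i}$ and a random vector $X\in\mathbb Q^r$, write
$$\Lambda(f)=\sum_{x\in\mathbb Q^r}\prod_i f_i(B_ix)^{c_i},\qquad \Delta(X)=\sum_ic_iH(B_iX)-H(X).$$
The discrete Brascamp–Lieb inequality [BCCT2, CDKSY] says that $\Lambda\le1$, or equivalently $\Delta\ge0$.

For positive definite real matrices $\Sigma$ and full-rank $\mathbb Z_p$-lattices $L_p\subset\mathbb Q_p^r$, define
$$
\begin{aligned}
\alpha(\Sigma)&=\tfrac12\sum_ic_i\log\det(B_i\Sigma B_i^T)-\tfrac12\log\det\Sigma,\\
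\beta_p(L_p)&=\sum_ic_i\log\operatorname{vol}(B_iL_p)-\log\operatorname{vol}(L_p),
\end{aligned}
$$
where $\operatorname{vol}(\mathbb Z_p^s)=1$. Put
$$\kappa_\infty=\inf\alpha,\qquad\kappa_p=\inf\beta_p,\qquad \kappa=\kappa_\infty+\sum_p\kappa_p .$$
By Lieb's theorem [L], $e^{-\kappa_\infty}$ is the best constant in the Brascamp–Lieb inequality on $\mathbb R^r$. In $\kappa_p$, lattices take the place of Gaussians. By the product formula, $\kappa$ is unchanged by rational changes of coordinates in the source and targets.

Unless stated otherwise, $C$ and all implied constants depend only on the datum.

**Theorem 1.** *For a simple datum, $\kappa_p=0$ for all but finitely many $p$, and $0<\kappa<\infty$. Let $\ell\ge2$.*

*(a) If $X$ is finitely supported and $\max_x\mathbb P(X=x)\le e^{-\ell}$, then*
$$\Delta(X)\ge\kappa-C\sqrt{\log\ell/\ell}.$$

*(b) If $\|f_i\|_\infty\le e^{-\ell}$ for at least one $i$, then*
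$$\Lambda(f)\le e^{-\kappa}+C\sqrt{\log\ell/\ell}.$$

*In neither statement can $\kappa$ be increased.*

**Theorem 2.** *Fix a simple datum. Let $X=(X_1,\dots,X_d)\in(\mathbb Q^r)^d$, where each $X_j$ takes at most $M\ge3$ values, and let $B_i$ act on each $X_j$. Then, for every $d$,*
$$\sum_ic_iH(B_iX)\ge(1+\eta)H(X),\qquad \eta=\frac{\kappa}{\log M+C(\log\log M)^2}.$$
*If each $X_j$ lies in $\{-n,\dots,n\}^r$, where $n\ge3$, one may take $\eta=\kappa/(r\log n+C\log\log n)$. In neither statement can $\kappa$ be increased.*

No independence is assumed in these theorems. For integer matrices $B_i$, they also hold with any torsion-free abelian group in place of $\mathbb Q$. Indeed, a finitely generated torsion-free group has a homomorphism to $\mathbb Z$ that is injective on any prescribed finite set.

### 1.3 Linear patterns

Let $\Psi=(\psi_1,\dots,\psi_m)$ be nonzero integer linear forms in $r\ge2$ variables, of rank $r$. Call $\Psi$ *connected* if it cannot be split into two nonempty families whose ranks sum to $r$. Let $t_n(\Psi)$ be the least $t$ such that
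$$\#\{x\in(\mathbb Z^d)^r:\psi_i(x)\in A\text{ for all }i\}\le|A|^t$$
for all $d$ and all $A\subseteq\{-n,\dots,n\}^d$. Let $\kappa^*(\Psi)$ be the supremum of $\kappa$ over all weights $c_i\ge0$ with $\sum c_i=r$.

**Theorem 3.** *For every connected $\Psi$ we have $0<\kappa^*(\Psi)<\infty$ and*
$$t_n(\Psi)=r-\frac{\kappa^*(\Psi)+o(1)}{\log n}.$$

For translation-invariant patterns, the same asymptotics hold on $\{0,\dots,n-1\}^d$. For example, the exponent for four-term progressions is $2-(\log2+o(1))/\log n$; see Section 7.

**Corollary 4.** *For every $k\ge2$,*
$$t_{k,n}=k+1-\frac{\log\big((k+1)^{k+1}/4^k\big)}{2\log n}+O_k\!\left(\frac{\log\log n}{\log^2n}\right).$$
*More generally, let $k,q\ge1$ and $k+q\ge3$. The pattern $(x_j+\omega\cdot h)$, with $1\le j\le q$ and $\omega\in\{0,1\}^k$, has exponent*
$$k+q-\frac{\log\big((k+q)^{k+q}/(4^kq^q)\big)}{2\log n}+O_{k,q}\!\left(\frac{\log\log n}{\log^2n}\right).$$

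Thus the lower bounds of both [BCK] and [KR] are sharp.

### 1.4 The method

Suppose that $X$ minimizes $\Delta-\eta H$ among laws on a fixed finite set, and that the minimum is negative. Ball's convolution inequality shows that every sum $S_N$ of independent copies of $X$ is again a counterexample. We prove that $H(S_N)$ grows slowly, so $S_N$ has many approximate periods. Among these periods we find a copy of the lattice that is optimal at every prime. Lieb's theorem then applies along the cosets of this lattice and gives $\Delta(S_N)\ge\kappa-o(1)$.

The use of sums and conditionings of an extremizer follows the spirit of Ball (see [BCCT1]), Geng–Nair [GN] and Gowers–Green–Manners–Tao [GGMT]. Obtaining approximate periods from entropy increments goes back to Kaimanovich–Vershik [KV].

## 2. Preliminaries

All random variables are discrete and have finite entropy. We write $\mathsf h$ for binary entropy, and $\Delta(X\mid J)$ for the average of $\Delta$ over the conditional laws of $X$ given $J$.

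Fix a simple datum. Put $V=\mathbb Q^r$, $K_i=\ker B_i$ and $c_*=\min c_i$. Since $\theta$ takes finitely many values,
$$\tau:=\min_{0\ne W\ne V}\theta(W)>0.$$
Testing on a line gives $\sum c_i\ge1+\tau$.

Let $P$ be the set of nonnegative weight vectors for which $\theta(V)=0$ and $\theta\ge0$. It is a rational polytope. Testing on $K_i$ shows that $P\subseteq[0,1]^m$.

We use two published theorems.

**(D)** [BCCT2, CDKSY] For any rational linear maps and weights in $[0,1]$ such that $\theta(W)\ge0$ for every subspace $W$, we have $\Lambda(f)\le1$ for all probability mass functions $f_i$. This is stated there for lattices. It extends to $\mathbb Q^r$ because every finite subset lies in a lattice.

**(L)** [L] If $\theta(V)=0$, the best constant in
$$\int_{\mathbb R^r}\prod_i F_i(B_ix)^{c_i}\,dx\le \mathrm{BL}\cdot\prod_i\Big(\int F_i\Big)^{c_i},\qquad F_i\ge0,$$
is given by a supremum over positive definite matrices:
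$$\mathrm{BL}^2=\sup_{A_i}\frac{\prod_i(\det A_i)^{c_i}}{\det\sum_ic_iB_i^TA_iB_i}.\tag{2.1}$$
We have $\mathrm{BL}=e^{-\kappa_\infty}$. To see this, minimize $\sum_ic_i\big(\operatorname{tr}(A_iB_i\Sigma B_i^T)-\log\det A_i\big)-\log\det\Sigma-r$ over $\Sigma$ and $(A_i)$ in the two possible orders.

**Duality** (compare [CCE]). If $f_i$ is the law of $B_iX$, Jensen's inequality gives
$$e^{-\Delta(X)}\le\Lambda(f).\tag{2.2}$$
Conversely, given probability mass functions $f_i$ and a finite set $A$, let $X$ have law proportional to $\prod f_i(B_ix)^{c_i}$ on $A$. Then
$$\log\sum_{x\in A}\prod_if_i(B_ix)^{c_i}=H(X)+\sum_ic_i\,\mathbb E\log f_i(B_iX)\le-\Delta(X).\tag{2.3}$$

**Ball's inequality.** Let $F=\Delta-\eta H$, for any $\eta\ge0$. For independent $X,Y$,
$$F(X)+F(Y)\ge F(X+Y)+F(X\mid X+Y).\tag{2.4}$$
Indeed,
$$H(B_iX)+H(B_iY)=H(B_i(X+Y))+H(B_iX\mid B_i(X+Y)).$$
The last term is at least $H(B_iX\mid X+Y)$, with equality when $B_i$ is replaced by the identity. Inequalities (2.2)–(2.4) hold for homomorphisms of arbitrary abelian groups.

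**Sums of dilates.** Two standard consequences of submodularity [KV, T] are
$$H(U+U'+U'')-H(U+U')\le H(U+U'')-H(U)\tag{2.5}$$
for independent $U,U',U''$, and
$$H(U+U')\le H(U-Z)+H(U'+Z)-H(Z)\tag{2.6}$$
for $Z$ independent of the pair $(U,U')$.

Let $X,X^1,X^2,\dots$ be independent with the same law, and put
$$\delta(X)=H(X-X^1)-H(X)=I(X;X-X^1).$$
Data processing gives $\delta(B_iX)\le\delta(X)$. For integers $u_j$ we have the standard estimate
$$H\Big(\sum_ju_jX^j\Big)\le H(X)+3\,\delta(X)\sum_j|u_j|.\tag{2.7}$$
To prove it, put $g(a)=H(X+aX^1)-H(X)$. Then $g(0)=0$ and $g(-1)=\delta(X)$. By (2.5), $g(1)\le H(X-X^1-X^2)-H(X)\le2\delta(X)$. Apply (2.6) with $U=X+aX^1$, $U'=\pm X^1$ and $Z=X^2$, and then use (2.5). This gives $g(a\pm1)\le g(a)+3\delta(X)$. Finally, (2.5) gives $H(X+\sum u_jX^j)\le H(X)+\sum g(u_j)$, and (2.7) follows.

## 3. Lattices and approximately periodic laws

For a full-rank lattice $L\subset\mathbb Q^r$, put
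$$\beta(L)=\log\operatorname{covol}L-\sum_ic_i\log\operatorname{covol}B_iL=\sum_p\beta_p(L\otimes\mathbb Z_p).$$
For a surjection $B:\mathbb Q^r\to\mathbb Q^s$, put
$$a_B(\Sigma,L)=\tfrac12\log\det(B\Sigma B^T)-\log\operatorname{covol}BL.$$
Then $\alpha(\Sigma)+\beta(L)=\sum_i c_ia_{B_i}-a_{\rm id}$.

### 3.1 Discrete Gaussians

Fix $\Sigma$ and $L$. In this subsection, constants may depend on them and on $B$. Let $Z_\sigma\in L$ have law proportional to $\exp(-\pi\sigma^{-2}x^T\Sigma^{-1}x)$. Poisson summation on the cosets of $L\cap\ker B$ gives, uniformly for $y\in BL$,
$$\mathbb P(BZ_\sigma=y)=\big(1+O(e^{-c\sigma^2})\big)\,\sigma^{-s}e^{-a_B}\exp\big(-\pi\sigma^{-2}y^T(B\Sigma B^T)^{-1}y\big).$$
Hence, as $\sigma\to\infty$,
$$H(BZ_\sigma)=s\log(\sqrt e\,\sigma)+a_B(\Sigma,L)+O(1/\sigma).\tag{3.1}$$

Let $X_\sigma=Z_\sigma$ if $|Z_\sigma|\le\sigma\log\sigma$, and let $X_\sigma=0$ otherwise. Gaussian decay gives $H(Z_\sigma-X_\sigma)=O(1/\sigma)$, so (3.1) holds for $X_\sigma$ too. In particular,
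$$\Delta(X_\sigma)\to\alpha(\Sigma)+\beta(L),\qquad H(X_\sigma)\sim r\log\sigma\sim\log|\operatorname{supp}X_\sigma|,\tag{3.2}$$
and the largest atoms of all the $B_iX_\sigma$ tend to zero.

### 3.2 The optimal lattice

**Lemma 5.** *All the local constants are finite, and $\kappa_p=0$ for all but finitely many $p$. Some lattice $L$ satisfies $\beta(L)=\sum_p\kappa_p$. Consequently $\kappa=\inf_{\Sigma,L}(\alpha(\Sigma)+\beta(L))$.*

*Proof.* Choose coordinates in the targets so that $B_i\mathbb Z^r=\mathbb Z^{r_i}$. Then $\beta_p(\mathbb Z_p^r)=0$, so $\kappa_p\le0$ for all weights.

For any weight vector $c'\in P$, (D) and (3.2) give $\alpha(\Sigma)+\beta(L)\ge0$. Thus $\alpha$ and $\beta$ are bounded below. The completions of $L$ can be prescribed freely at finitely many primes and taken to be standard elsewhere. Therefore $\sum_p\kappa_p(c')=\inf_L\beta(L)>-\infty$.

If $c'$ is rational with denominator $N$, the values of its $\beta_p$ lie in $N^{-1}(\log p)\mathbb Z$. So $\kappa_p(c')=0$ for all but finitely many $p$.

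Our $c$ is a convex combination of finitely many rational points of $P$, and $\beta_p$ is affine in the weights. Hence $\kappa_p(c)=0$ for all but finitely many $p$. Moreover, each $\beta_p$ is a positive combination of functions that are bounded below and take values in discrete subgroups of $\mathbb R$. It therefore takes only finitely many nonpositive values, and attains its infimum. Assemble the local minimizers into $L$. ∎

Lemma 5, (3.2) and (2.2) prove all the sharpness assertions of Theorems 1 and 2.

From now through Section 6, **we choose coordinates in which $\mathbb Z^r$ is an optimal lattice and $B_i\mathbb Z^r=\mathbb Z^{r_i}$**. Then $\beta\ge0$ and $\kappa=\kappa_\infty$. Let $e_1,\dots,e_r$ be the standard basis.

**Lemma 6.** *Suppose the law $\mu$ of $Y\in\mathbb Q^r$ satisfies $\|\mu(\cdot+e_j)-\mu\|_1\le\varepsilon$ for all $j$. Then $\Delta(Y)\ge\kappa-O(\varepsilon^{c_*})$.*

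*Proof.* We may assume $\varepsilon\le1$. We first show that, for probability mass functions $g_i$ on $(\mathbb Q/\mathbb Z)^{r_i}$,
$$\sum_{x\in(\mathbb Q/\mathbb Z)^r}\prod_ig_i(B_ix)^{c_i}\le1.\tag{3.3}$$
This follows from the known reduction of finite-group inequalities to subgroups [C], but a direct proof is short.

Let $U$ minimize $\Delta$ among laws on a fixed finite subgroup of $(\mathbb Q/\mathbb Z)^r$. Translate $U$ so that its support contains $0$. By (2.4) and minimality, sums of independent copies of $U$ are also minimizers. Their laws converge to the uniform law on a subgroup $L/\mathbb Z^r$. The minimum is therefore
$$\sum_ic_i\log[B_iL:\mathbb Z^{r_i}]-\log[L:\mathbb Z^r]=\beta(L)\ge0.$$
Applying (2.3) and exhausting $(\mathbb Q/\mathbb Z)^r$ by finite subgroups proves (3.3).

Now let $f_i$ be the law of $B_iY$, and let $g_i$ be its reduction modulo $\mathbb Z^{r_i}$. For $u\in[0,1)^r$ put $f_i^u=f_i(\cdot+\lfloor B_iu\rfloor)$, with the floor taken coordinatewise. The vector $\lfloor B_iu\rfloor$ is the image under $B_i$ of a bounded integer vector. Hence $\|f_i^u-f_i\|_1\ll\varepsilon$.

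Since $c_i\le1$, we have $f_i^{c_i}\le(f_i^u)^{c_i}+|f_i-f_i^u|^{c_i}$. Expanding the product and applying (D) gives
$$\Lambda(f)\le\Lambda(f^u)+O(\varepsilon^{c_*}).$$
By (L) and then (3.3),
$$
\begin{aligned}
\int_{[0,1)^r}\Lambda(f^u)\,du&=\sum_{x\in\mathbb Q^r\cap[0,1)^r}\int_{\mathbb R^r}\prod_if_i(B_ix+\lfloor B_iv\rfloor)^{c_i}\,dv\\
&\le e^{-\kappa}\sum_{x\in(\mathbb Q/\mathbb Z)^r}\prod_ig_i(B_ix)^{c_i}\le e^{-\kappa}.
\end{aligned}
$$
Now apply (2.2). ∎

## 4. Structure forced by a small deficit

In Lemmas 7, 8 and 11, we write $\gamma=H(X)/r$ and $\Delta=\Delta(X)$.

### 4.1 Entropy is evenly spread over directions

**Lemma 7.** *For every subspace $W\le V$ and every $i$,*
$$H(X\bmod W)\ge\gamma\operatorname{codim}W-O(\Delta),\qquad H(B_iX)=\gamma r_i+O(\Delta).\tag{4.1}$$
*If $\mathbf X=(X^1,\dots,X^N)$ is any coupling of $N\le r$ copies of $X$, and $W\le V^N$, then*
$$H(\mathbf X\mid\mathbf X\bmod W)\le\gamma\dim W+O(\Delta).\tag{4.2}$$

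*Proof.* Put $\epsilon=\tau/r\le1$ and $s=\epsilon\operatorname{codim}(W)/r$. Give $B_i$ the weight $(1-s)c_i$, and add the map $V\to V/W$ with weight $\epsilon$. The dimension condition in (D) holds with equality on $V$. On a nonzero proper subspace $U$ it holds because
$$(1-s)\sum_i c_i\dim B_iU\ge\dim U+\tau-sr\ge\dim U.$$
Thus
$$H(X)\le(1-s)(H(X)+\Delta)+\epsilon H(X\bmod W),$$
which gives the first assertion. The second follows by taking $W=K_i$ and using $\sum_i c_i(H(B_iX)-\gamma r_i)=\Delta$.

For (4.2), put $W_j=\{w_j:w\in W,\ w_1=\dots=w_{j-1}=0\}$. Then $\sum_j\dim W_j=\dim W$. The variables $\mathbf X\bmod W$ and $X^1,\dots,X^{j-1}$ determine $X^j\bmod W_j$. By the chain rule, the left side of (4.2) is at most $\sum_jH(X\mid X\bmod W_j)$. Apply (4.1). ∎

### 4.2 The fibres have a common additive structure

**Lemma 8.** *Let $X'$ be a conditionally independent copy of $X$ given $B_jX$, and put $D=X'-X$. Then*
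$$H(D)\le H(X\mid B_jX)+O(\Delta).$$

*Proof.* Write $K=K_j$, so that $D\in K$. We may assume $K\ne0$. By (4.1),
$$H(X,X')=2H(X)-H(B_jX)=\gamma(r+\dim K)+O(\Delta).\tag{4.3}$$
We bound $\Delta(D)$ from above and below.

*Upper bound.* Each of $B_iX$ and $B_iX'$ determines $X\bmod(K_i+K)$. The subspace $K_i+K$ has codimension $r_i-\dim B_iK$. Therefore
$$H(B_iX,B_iX')\le2H(B_iX)-H(X\bmod(K_i+K))\le\gamma(r_i+\dim B_iK)+O(\Delta).$$
Also $H(B_iX,B_iX')\ge H(B_iD)+H(B_iX\mid D)$, and $H(X,X')=H(D)+H(X\mid D)$. Since $\Delta(X\mid D)\ge0$, we obtain
$$\Delta(D)\le\sum_ic_iH(B_iX,B_iX')-H(X,X')\le\gamma\,\theta(K)+O(\Delta).\tag{4.4}$$

*Lower bound.* We use a filtration $0=W_0\subsetneq\dots\subsetneq W_s=K$ of Harder–Narasimhan type. Given $W_{l-1}$, choose $W_l$ with $W_{l-1}\subsetneq W_l\le K$ so as to minimize
$$\lambda_l=\frac{\theta(W_l)-\theta(W_{l-1})}{\dim W_l-\dim W_{l-1}}.$$
Minimality gives $\lambda_1\le\dots\le\lambda_s$. Since $K\ne V$, simplicity gives $\lambda_1>0$.

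Minimality also shows that the induced maps $W_l/W_{l-1}\to B_iW_l/B_iW_{l-1}$, with weights $c_i/(1+\lambda_l)$, satisfy the hypothesis of (D). Put $y_l=H(D\bmod W_l)$. Applying (D) conditionally on $D\bmod W_l$ gives
$$\sum_ic_iH(B_iD\bmod B_iW_{l-1}\mid D\bmod W_l)\ge(1+\lambda_l)(y_{l-1}-y_l).$$
Conditioning only on $B_iD\bmod B_iW_l$ can only increase the left side. After this change, summing over $l$ gives
$$\Delta(D)\ge\sum_l\lambda_l(y_{l-1}-y_l).$$
Write $y_l=\gamma\dim(K/W_l)+z_l$, so that $z_s=0$. Summation by parts yields
$$\Delta(D)\ge\gamma\,\theta(K)+\lambda_1z_0+\sum_{l=1}^{s-1}(\lambda_{l+1}-\lambda_l)z_l.\tag{4.5}$$

Apply (4.2) to $(X,X')$ and the subspace $\{(x,x+w):x\in V,\ w\in W_l\}$. With (4.3), this gives $z_l\ge-O(\Delta)$. Comparing (4.4) and (4.5) now gives $z_0\le O(\Delta)$. Thus
$$H(D)\le\gamma\dim K+O(\Delta)=H(X\mid B_jX)+O(\Delta).\qquad\blacksquare$$

**Positivity of $\kappa$.** Some $K_j$ is nonzero, since $\sum c_ir_i=r$ and $\sum c_i>1$. Apply Lemma 8 to $Z_\sigma$. By Poisson summation, the law of $D$ agrees, up to a factor $1+O(e^{-c\sigma^2})$, with a discrete Gaussian on $L\cap K_j$ having twice the covariance parameter of the fibres. Hence
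$$H(D)-H(Z_\sigma\mid B_jZ_\sigma)\to\tfrac12\dim K_j\cdot\log2.$$
It follows that $\alpha(\Sigma)+\beta(L)\gg1$, uniformly in $\Sigma$ and $L$. So $\kappa>0$.

### 4.3 Small doubling

A small deficit alone does not make $\delta(X)$ small, because $X$ could be a mixture of unrelated discrete Gaussians. Minimizers have an extra property that rules this out.

Call a finitely supported $Y$ *contracting* if, for every finitely supported $J$ jointly distributed with $Y$,
$$\sum_ic_iI(B_iY;J)\le(1+\tau/2)\,I(Y;J).\tag{4.6}$$

**Lemma 9.** *Let $Y$ be contracting and nonconstant.*

*(a) Every sum of independent copies of $Y$ is contracting.*

*(b) $H(Y)\gg1$.*

*(c) If $|\operatorname{supp}Y|\le e^R$ with $R\ge2$, then $\delta(Y)\ll\Delta(Y)\log R+1/R$.*

*Proof.* (a) Let $S=Y_1+\dots+Y_N$. Realize $J$ so that it is conditionally independent of $(Y_l)_l$ given $S$. Independence of the summands gives
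$$I(B_iS;J)\le\sum_lI(B_iY_l;J,Y_{<l}),\qquad\sum_lI(Y_l;J,Y_{<l})=I(S;J).$$
Apply (4.6) to each $Y_l$.

(b) Let $y_0$ be a most likely value of $Y$. Put $J=1_{Y\ne y_0}$, $u=\mathbb P(Y\ne y_0)$ and $u_i=\mathbb P(B_iY\ne B_iy_0)$. Testing $\theta$ on the line through $Y-y_0$ gives $\sum c_iu_i\ge(1+\tau)u$. Also
$$H(J\mid B_iY)\le\mathsf h(u-u_i)\le(u-u_i)\log(1/u)+2u.$$
Hence $I(B_iY;J)\ge u_i\log(1/u)-2u$. By (4.6),
$$(1+\tau)u\log(1/u)-O(u)\le(1+\tau/2)\big(u\log(1/u)+u\big).$$
So $u\gg1$, and $H(Y)\ge-\log(1-u)\gg1$.

(c) Put $\rho=(1+\tau/2)/(1+\tau)<1$. We build a Markov chain $Y_0,Y_1,\dots$ of copies of $Y$. Once the law of $(Y_0,Y_{s-1})$ is fixed, (4.6) provides an index $j_s$ with
$$I(B_{j_s}Y_{s-1};Y_0)\le\rho\, I(Y_{s-1};Y_0).$$
Obtain $Y_s$ by resampling $Y_{s-1}$ conditionally on $B_{j_s}Y_{s-1}$. Then $I(Y_t;Y_0)\le\rho^tR$. This is at most $R^{-4}$ for some $t\ll\log R$.

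Put $D_s=Y_s-Y_{s-1}$. By Lemma 8 and the Markov property,
$$I(Y_0;D_1,\dots,D_t)\le\sum_{s\le t}\big(H(D_s)-H(Y\mid B_{j_s}Y)\big)\ll t\,\Delta(Y).$$
Consequently,
$$H(Y_t-Y_0)=I(Y_0;Y_t-Y_0)+H(Y_t\mid Y_0)\le H(Y)+O(t\,\Delta(Y)).$$
By Pinsker's inequality, $Y_t-Y_0$ can be coupled with a difference of independent copies of $Y$ so that the two disagree with probability at most $R^{-2}$. Both lie in a set of size at most $e^{2R}$. By Fano's inequality, their entropies differ by at most $\mathsf h(R^{-2})+2/R\ll1/R$. ∎

### 4.4 Finding a copy of the optimal lattice

Let $\mathcal E$ be the space of rational matrices $\phi:V\to V$ with $\phi K_i\subseteq K_i$ for all $i$. It contains the scalars.

**Lemma 10.** *Every nonzero $\phi\in\mathcal E$ is invertible, and $\Delta(\phi Y)=\Delta(Y)$ for all $Y$.*

*Proof.* This is Schur's argument. There are maps $\phi_i$ with $B_i\phi=\phi_iB_i$. The image of $\phi_i$ is $B_i(\operatorname{im}\phi)$, and its kernel contains $B_i(\ker\phi)$. Hence $\theta(\ker\phi)+\theta(\operatorname{im}\phi)\le\theta(V)=0$. Simplicity forces $\operatorname{im}\phi=V$. Thus $\phi$ and all the $\phi_i$ are bijections. ∎

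**Lemma 11.** *Let $\mathbf X$ be the random matrix whose columns $X^1,\dots,X^r$ are independent copies of $X$. Then*
$$H(\mathbf X\mid\mathbf X\bmod\mathcal E)\ge\gamma-O(\Delta+\delta(X)).$$

*Proof.* For a space $W$ of matrices, put $z(W)=H(\mathbf X\bmod W)-\gamma\operatorname{codim}W$. Since $H(\mathbf X)=\gamma r^2$, (4.2) gives $z(W)\ge-O(\Delta)$. Submodularity of entropy then gives
$$z(W\cap W')\le z(W)+z(W')-z(W+W')\le z(W)+z(W')+O(\Delta).\tag{4.7}$$

For a nonzero integer vector $u\in K_i$, the space $W_{i,u}=\{\phi:B_i\phi u=0\}$ has codimension $r_i$. By (2.7) applied to $B_iX$, and by (4.1),
$$H(\mathbf X\bmod W_{i,u})=H\Big(\sum_ju_jB_iX^j\Big)\le\gamma r_i+O_u(\Delta+\delta(X)).$$
The space $\mathcal E$ is the intersection of the finitely many $W_{i,u}$ with $u$ in fixed integer bases of the $K_i$. So (4.7) gives $z(\mathcal E)\le O(\Delta+\delta(X))$. Finally, $H(\mathbf X\mid\mathbf X\bmod\mathcal E)=\gamma\dim\mathcal E-z(\mathcal E)$ and $\dim\mathcal E\ge1$. ∎

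## 5. Proof of Theorem 2

Put $F=\Delta-\eta H$. The chain rule gives
$$F(X_1,\dots,X_d)\ge\sum_jF(X_j\mid X_{<j}).$$
So it suffices to treat $d=1$. By enlarging $C$, we may assume that $M$ is large. Put $\ell=\log M$.

Suppose that $0<\eta\le\kappa/\ell$ and that $F$ is negative for some law on a set $A\subset V$ with $|A|\le M$. We will derive a lower bound for $\eta$. The implied constants below do not depend on $\eta$.

By compactness, there is an $X$ minimizing $F$ among laws on $A$. It is nonconstant, since $F(X)<0$. Let $S_N$ be a sum of $N$ independent copies of $X$.

**Step 1: consequences of minimality.** Every conditional law of $X$ is supported in $A$. Hence $F(X\mid J)\ge F(X)$ for every $J$, which says that
$$\sum_ic_iI(B_iX;J)\le(1+\eta)I(X;J).$$
Since $M$ is large, $\eta\le\tau/2$, so $X$ is contracting. By Lemma 9, every $S_N$ is contracting, and $H(S_N)\ge H(X)\gg1$.

Moreover, (2.4) and minimality give $F(X+Y)\le F(Y)$ for every independent $Y$. By induction,
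$$\Delta(S_N)<\eta H(S_N)\qquad(N\ge1).\tag{5.1}$$

**Step 2: slow growth.** Put $b=2+2/c_*$. For $N\le\ell^b$, the support of $S_N$ has size at most $M^N\le\exp(\ell^{b+1})$. Lemma 9(c), (5.1) and $H(S_N)\gg1$ give
$$\delta(S_N)\ll\frac{\log\ell}{\ell}H(S_N).\tag{5.2}$$
By (2.7), $H(S_{2N})\le(1+O(\log\ell/\ell))H(S_N)$ in this range.

Now fix $N$ to be the power of two in $(\ell^b/2,\ell^b]$. Starting from $H(X)\le\ell$ and doubling $O(\log\ell)$ times, we get
$$H(S_N)\le\ell+O(\log^2\ell).\tag{5.3}$$

**Step 3: approximate periods.** Let $\mu_N$ be the law of $S_N$, and put $g(x)=\|\mu_N(\cdot-x)-\mu_{N+1}\|_1$. By (2.5), the increments $H(S_{j+1})-H(S_j)$ are nonincreasing. Taking $X$ independent of $S_N$, Pinsker's inequality gives
$$\mathbb E\,g(X)^2\le2I(X;X+S_N)=2\big(H(S_{N+1})-H(S_N)\big)\le\frac{2H(S_N)}N\ll\frac\ell N.\tag{5.4}$$

**Step 4: a lattice of periods.** Let $\mathbf X$ be as in Lemma 11. Let $\widetilde{\mathbf X}$ be a conditionally independent copy of $\mathbf X$ given $\mathbf X\bmod\mathcal E$. Lemma 11, together with (5.1) and (5.2) for $S_1=X$, gives
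$$H(\mathbf X\mid\widetilde{\mathbf X})=H(\mathbf X\mid\mathbf X\bmod\mathcal E)\ge\frac{H(X)}{2r}\gg1.$$
Put $v=\mathbb P(\mathbf X\ne\widetilde{\mathbf X})$. Fano's inequality bounds the left side by $\mathsf h(v)+vr\ell$. So $v\gg1/\ell$.

Every column of either matrix has the law of $X$. By (5.4),
$$\mathbb E\Big[\sum_{j}\big(g(X^j)^2+g(\widetilde X^j)^2\big)\ \Big|\ \mathbf X\ne\widetilde{\mathbf X}\Big]\ll\frac{\ell^2}N\ll\ell^{-2/c_*}.$$
Choose an outcome with $\mathbf X\ne\widetilde{\mathbf X}$ for which the sum is at most this conditional mean. Put $\phi=\mathbf X-\widetilde{\mathbf X}$. Then $\phi\in\mathcal E\setminus\{0\}$, and the triangle inequality gives
$$\|\mu_N(\cdot+\phi e_j)-\mu_N\|_1\ll\ell^{-1/c_*}\qquad(1\le j\le r).$$

**Step 5: conclusion.** By Lemma 10, $\phi$ is invertible. Apply Lemma 6 to $\phi^{-1}S_N$ and use (5.1):
$$\eta H(S_N)>\Delta(S_N)=\Delta(\phi^{-1}S_N)\ge\kappa-O(1/\ell).\tag{5.5}$$
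By (5.3), this is impossible when $\eta=\kappa/(\ell+C\log^2\ell)$ and $C$ is large enough. This proves the first assertion.

Now suppose that $A=\{-n,\dots,n\}^r$ in the original coordinates, and take $M=|A|$. Counting the possible values of $S_N$ gives
$$H(S_N)\le r\log(2Nn+1)=r\log n+O(\log\log n).$$
Using this in (5.5) proves the second assertion. Sharpness was shown in Section 3. ∎

## 6. Proof of Theorem 1

Only the two inequalities remain. We may assume that $\ell$ is large.

**(a)** We may assume $\Delta(X)\le\kappa$. We split $X$ into nearly uniform pieces and apply Theorem 2 to each.

Let $f$ and $f_i$ be the laws of $X$ and $B_iX$. Put $\iota=-\log f(X)$ and $\iota_i=-\log f_i(B_iX)$. For $c'\in P$, put $\xi_{c'}=\iota-\sum c_i'\iota_i$. By (D), $\mathbb E\exp\xi_{c'}\le1$, so the positive part of $\xi_{c'}$ has mean at most 1. By (4.1), $\mathbb E\xi_{c'}=O(1)$. Thus $\mathbb E|\xi_{c'}|\ll1$.

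Let $\epsilon=\tau/r$. Form $c'$ from $(1-\epsilon)c$ by adding $\epsilon r/r_i$ to the $i$th weight. As in Lemma 7, $c'\in P$. Since
$$\xi_{c'}=(1-\epsilon)\xi_c+\epsilon(\iota-r\iota_i/r_i),$$
we obtain $\mathbb E|\iota-r\iota_i/r_i|\ll1$.

Put $w=\sqrt{\ell\log\ell}$. For $s\in[0,1]$, define
$$J=\lfloor \iota/w+s\rfloor,\qquad J_i=\lfloor r\iota_i/(r_iw)+s\rfloor.$$
By averaging, we can fix $s$ with $\sum_i\mathbb E|J-J_i|\ll1/w$. An integer random variable with absolute mean $O(1/w)$ has entropy $O(\log w/w)$. Since $J_i$ is a function of $B_iX$,
$$H(J\mid B_iX)\le H(J-J_i)\ll\log w/w.$$

Let $\pi_j=\mathbb P(J=j)$, and let $X_{(j)}$ have the law of $X$ given $J=j$. Since $J$ is a function of $X$,
$$
\begin{aligned}
\Delta(X)&=\Delta(X\mid J)+\Big(\sum_i c_i-1\Big)H(J)-\sum_i c_iH(J\mid B_iX)\\
&\ge\sum_j\pi_j\Big[\Delta(X_{(j)})+\tau\log\frac1{\pi_j}\Big]-O\Big(\frac{\log w}w\Big).
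\end{aligned}
$$

If $\pi_j\le e^{-\ell/2}$, the bracket is at least $\tau\ell/2\ge\kappa$. Otherwise the support size $M_j$ of $X_{(j)}$ is at least $e^{\ell/2}$. The nonzero probabilities of $X_{(j)}$ are within a factor $e^w$ of one another, so $H(X_{(j)})\ge\log M_j-w$. Theorem 2 then gives $\Delta(X_{(j)})\ge\kappa-O(w/\ell)$.

Thus $\Delta(X)\ge\kappa-O(w/\ell+\log w/w)$, which is (a).

**(b)** Suppose that a finite partial sum of $\Lambda(f)$ exceeds $e^{-\kappa}$. The corresponding variable $X$ in (2.3) has all its atoms at most $e^{\kappa-c_*\ell}$. Part (a) and (2.3) bound the partial sum as required. ∎

## 7. Linear patterns and examples

We return to the original coordinates. For a system $\Psi$, write $a_i=a_{\psi_i}$ and $a=a_{\rm id}$. On the simplex $\{c\ge0:\sum c_i=r\}$ we have
$$\kappa(c)=\inf_{\Sigma,L}\Big(\sum_ic_ia_i-a\Big).$$
This function is concave and bounded above.

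It equals $-\infty$ outside $P$. Indeed, if $\Pi_W$ is the orthogonal projection onto $W$, then $\alpha(I+s\Pi_W)=\frac12\theta(W)\log s+O(1)$ as $s\to\infty$.

### Proof of Theorem 3

*Upper bound.* The indicator vector of any basis chosen from $\Psi$ lies in $P$. Let $c^0$ be the average of these vectors. Its coordinates are positive.

We claim that $c^0$ is simple. Suppose that $\theta(W)=0$ for a nonzero proper $W$. Then every basis has exactly $\dim W$ forms that do not vanish on $W$. So the forms not vanishing on $W$ have rank $\dim W$, and the remaining forms have rank $r-\dim W$. This contradicts connectedness.

In particular, $\kappa^*\ge\kappa(c^0)>0$. For $c\in P$ and $0<\epsilon<1$, the weights $(1-\epsilon)c+\epsilon c^0$ are simple. By concavity, $\kappa^*$ is therefore the supremum of $\kappa(c)$ over simple $c$.

Fix a simple $c$, and let $X$ be uniform on the configurations counted in $A$. Its entries are integers of size $O(n)$. Theorem 2 gives
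$$(1+\eta)H(X)\le\sum_ic_iH(\psi_iX)\le r\log|A|.$$
Hence
$$t_n(\Psi)\le r-\frac{\kappa(c)}{\log n}+O_c\Big(\frac{\log\log n}{\log^2n}\Big).\tag{7.1}$$

*Lower bound.* Fix $\epsilon>0$. By compactness, there are finitely many pairs $(\Sigma,L)$ such that every $c$ in the simplex satisfies $\sum c_ia_i-a<\kappa^*+\epsilon$ for one of them. The finite minimax theorem and rational approximation then give a list $(\Sigma_l,L_l)_{l\le s}$, with repetitions allowed, such that
$$\frac1s\sum_{l\le s}\big(ra_i(\Sigma_l,L_l)-a(\Sigma_l,L_l)\big)\le\kappa^*+2\epsilon\qquad\text{for every }i.\tag{7.2}$$
Dilating a lattice does not change $ra_i-a$, so we may assume $L_l\subseteq\mathbb Z^r$.

Let $X$ be the $s$-tuple of independent truncated Gaussians of Section 3.1 associated with these pairs, with $\sigma=n/\log^2n$. For large $n$, every $\psi_iX$ lies in $\{-n,\dots,n\}^s$.

Take $N$ independent copies of $X$. Let $A\subseteq\{-n,\dots,n\}^{sN}$ be the union over $i$ of the entropy-typical sets for $\psi_iX$. By the law of large numbers, as $N\to\infty$,
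$$|A|\le\exp\big(N\max_iH(\psi_iX)+o(N)\big),$$
while $A$ contains at least $\exp(NH(X)-o(N))$ configurations. By (3.1) and (7.2),
$$t_n(\Psi)\ge\frac{H(X)}{\max_iH(\psi_iX)}\ge r-\frac{\kappa^*+2\epsilon+O_\epsilon(1/\sigma)}{\log\sigma+O_\epsilon(1)}.\tag{7.3}$$
Together with (7.1), this proves the theorem. ∎

### Proof of Corollary 4

Here $r=k+q$. Pair the forms that differ by $h_1$. There are at least two such pairs, and any two of them form a minimal linear dependence. So the system is connected.

Permutations of the $x_j$ and reflections of the cube are unimodular symmetries, and they act transitively on the forms. Hence $c^0$ is the vector of equal weights, and it is simple. We use these weights.

If $(\psi_i)_{i\in I}$ is a unimodular basis, then
$$\operatorname{covol}L\ge\prod_{i\in I}\operatorname{covol}\psi_iL.\tag{7.4}$$
The forms $x_1,\dots,x_q,x_1+h_1,\dots,x_1+h_k$ are such a basis. Averaging the logarithm of (7.4) over the symmetries gives $\beta(L)\ge0=\beta(\mathbb Z^r)$.

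Substitute $x_j+\frac12\sum_lh_l=\sqrt q\,y_j$ and $h_l=2z_l$. The Jacobian is $2^kq^{q/2}$. The forms become
$$\sqrt q\,y_j+\sum_l\pm z_l=\sqrt r\,\langle u_i,(y,z)\rangle,$$
where the $u_i$ are unit vectors with $\sum c_iu_iu_i^T=I$. For positive definite $\Sigma'$, Jensen's inequality gives
$$\sum_ic_i\log\langle u_i,\Sigma'u_i\rangle\ge\sum_ic_i\langle u_i,(\log\Sigma')u_i\rangle=\log\det\Sigma',$$
with equality at $\Sigma'=I$. Thus
$$\kappa=\tfrac r2\log r-\log(2^kq^{q/2}).$$

At this optimizer, with $L=\mathbb Z^r$, all the $a_i$ are equal, so $ra_i-a=\kappa$ for every $i$. Therefore $\kappa^*=\kappa$, and (7.2) holds with $s=1$ and $\epsilon=0$. Now (7.1) and (7.3) give the stated asymptotics, and translation invariance transfers them to $\{0,\dots,n-1\}^d$. The Gowers norm is the case $q=1$. ∎

### Three further examples

**Young's inequality.** Let $1<p,q,s<\infty$ and $1/p+1/q=1+1/s$. The forms $x,y,x+y$ with weights $1/p,1/q,1/s'$ are simple. Any two of them are a unimodular basis, so (7.4) gives $\kappa=\kappa_\infty$. By Theorem 1, on every torsion-free abelian group,
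$$\|f*g\|_s\le\big(A_pA_qA_{s'}+o(1)\big)\|f\|_p\|g\|_q\qquad\text{as }\|f\|_\infty/\|f\|_p\to0.$$
Here $A_p=(p^{1/p}/p'^{1/p'})^{1/2}$, so the constant is the sharp Euclidean one of Beckner and Brascamp–Lieb [B, BL]. It is also sharp on $\mathbb Z$.

**Four forms and the Weil height.** Take the forms $x$, $y$, $x+y$, $ux+vy$ with weights $\frac12$, where $u,v$ are coprime integers and $uv(u-v)\ne0$. This datum is simple.

The three ways of pairing the forms give products of determinants with absolute values $|u|$, $|v|$ and $|u-v|$. At each prime, one pairing consists of two $p$-adically unimodular bases. The $p$-adic form of (7.4) therefore gives $\kappa_p=0$.

In (2.1), expand the determinant by Cauchy–Binet and apply the arithmetic–geometric mean inequality to complementary pairs. Equality can hold for all three pairings at once. Hence
$$e^{2\kappa}=\tfrac12(|u|+|v|+|u-v|)=\max(|u|,|v|,|u-v|).$$
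So, for arbitrarily dependent $X,Y$ whose largest joint atom tends to zero,
$$H(X)+H(Y)+H(X+Y)+H(uX+vY)\ge2H(X,Y)+\log\max(|u|,|v|,|u-v|)-o(1).$$
The constant is sharp, and it is the Weil height of the point $(u:v:u-v)$.

**Four-term progressions.** After a rational change of variables and rescaling, the forms $x+jh$, $0\le j\le3$, become the previous example with $(u,v)=(-1,3)$. Hence $\kappa^*\ge\log2$.

For the converse, choose $\Sigma$ so that $x+\frac32h$ and $h$ are uncorrelated, with variances $\frac34$ and $1$. For $L=\mathbb Z^2$, the quantity $2a_i-a$ equals $\log2+\frac12\log3$ at the two end terms and $\log2-\frac12\log3$ at the two middle terms. For $L=\mathbb Z\times\frac13\mathbb Z$, these values are interchanged. Averaging gives $\kappa(c)\le\log2$ for every $c$, so $\kappa^*=\log2$.
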